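\documentclass{amsart}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Einstein four-manifolds and a reverse Bishop inequality]{Einstein four-manifolds of positive sectional curvature and a reverse Bishop inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gursky and Malchiodi: up to scale, the round $S^4$ and the Fubini--Study $\mathbb{CP}^2$ are the only closed oriented Einstein four-manifolds with positive sectional curvature and $2\chi-3|\tau|\le4$. As in work of Cheng, the theorem is deduced from a lower bound on the volume. Here that bound comes from a single observation: in nonnegative curvature, the polar volume density divided by $r^2$ is a subsolution of the linear equation $y''+\Ric(\partial_r,\partial_r)\,y=0$.
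\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This note gives a short proof of the following result, \cite[Theorem~1.1]{GM26}. All manifolds are smooth and connected.

\begin{theorem}\label{main}
Let $(M,g)$ be a closed oriented Einstein four-manifold whose sectional curvature is positive and whose Euler characteristic and signature satisfy
\begin{equation}\label{top}
2\chi(M)-3|\tau(M)|\le4.
\end{equation}
Then, after rescaling, $(M,g)$ is isometric to the round $S^4$ or to the Fubini--Study $\mathbb{CP}^2$, with either orientation.
\end{theorem}

A well-known conjecture says that \eqref{top} is superfluous. It was verified under quantitative curvature bounds by Berger \cite{Berger}, Yang \cite{Yang} and Costa \cite{Costa}, among others. A recent preprint \cite{OAI} presents a proof of the whole conjecture, by a much longer argument that is not used here.

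Gursky and LeBrun \cite{GL} settled the case of a nonzero definite intersection form, using Gursky's gap theorem for the Weyl tensor \cite{Gu}. Their Theorem~B, together with Hitchin's classification of self-dual Einstein metrics \cite{Hitchin}, reduces Theorem~\ref{main} to the case $\chi=2$, $\tau=0$. This case was resolved in September 2026 in two ways. Gursky and Malchiodi \cite{GM26} construct a barrier for the Green's function of the conformal Laplacian, and play the resulting upper bound on the ADM mass against a lower bound from \cite{GM25}. Cheng \cite{Cheng}, who treats $\chi\le3$, has the simpler argument. In the normalization
\begin{equation}\label{normal}
\Ric=g,
\end{equation}
he shows that the volume exceeds $2\pi^2(\pi^2-4)$, which is too large for the gap theorem.

Both proofs rest on the same lower bound for $\Delta r$, where $r$ is the distance to a point. To obtain it, they trap the eigenvalues of $\nabla^2r$ between two barriers, use the barriers to linearize the Riccati equation, and compare with an explicit solution by means of an integrating factor and an expansion at the singular point $r=0$. Cheng then integrates a second time to estimate the volume density $J$.

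We keep Cheng's strategy and replace this analysis by one identity. Let $P$ be the Euclidean shape operator $r^{-1}I$ minus the shape operator of the geodesic sphere. Then $y=J/r^2$ satisfies
\begin{equation}\label{identity}
y''+\Ric(\partial_r,\partial_r)\,y=\bigl((\tr P)^2-\tr (P^2)\bigr)\,y .
\end{equation}
In nonnegative curvature $P$ is positive semidefinite, so the right side is nonnegative, and \eqref{normal} gives $y\ge\sin r$ at once. No lower barrier for $\nabla^2r$ and no estimate for $\Delta r$ is needed. The volume bound then contradicts \eqref{top} directly unless $g$ is half conformally flat, so the topological reduction and the division into cases also disappear. Beyond standard formulas, we quote three published results on which both earlier proofs also depend: Klingenberg's injectivity radius estimate, the gap theorem, and Hitchin's classification.

\subsection{Acknowledgements}
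The volume bound, and the idea of combining it with Klingenberg's estimate and the gap theorem, are due to Cheng \cite{Cheng}. The inequality relating $2\chi-3\tau$ to the volume in Section~\ref{sec:proof} is \cite[Corollary~1]{GL}. The Riccati approach to comparison geometry is classical; see \cite{Esch}. The contribution of this note is the proof of the volume bound through \eqref{identity}, and the shorter deduction of Theorem~\ref{main}.

\subsection{Use of AI}
This note was written by an AI system.

\section{A linear inequality for the volume density}\label{sec:density}

Let $(M,g)$ be a closed Riemannian four-manifold, fix $p\in M$, and put $r=d(p,\cdot)$. For $0<r<\inj(p)$, write the volume element in polar coordinates as $J(r,\xi)\,dr\,d\xi$, where $\xi$ ranges over the unit sphere of $T_pM$. Fix $\xi$ and a parallel orthonormal frame normal to the geodesic $\exp_p(r\xi)$. In this frame the Hessian $\nabla^2r$ and the Jacobi operator $\mathrm{Rm}(\cdot,\partial_r)\partial_r$ are symmetric $3\times3$ matrices $S(r)$ and $R(r)$. With primes denoting $r$-derivatives, we have the standard formulas
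\begin{equation}\label{standard}
S'+S^2+R=0,\qquad \frac{J'}{J}=\tr S,\qquad \lim_{r\to0}rS=I.
\end{equation}
Moreover $J=r^3\theta(r\xi)$, where $\theta=\sqrt{\det g_{ij}}$ in normal coordinates is smooth and positive, with $\theta(0)=1$. Hence the function
\[
y(r)=\frac{J(r,\xi)}{r^2}=r\,\theta(r\xi)
\]
is smooth on $[0,\inj(p))$ and positive for $r>0$, with $y(0)=0$ and $y'(0)=1$.

\begin{lemma}\label{lem:linear}
If the sectional curvature is nonnegative, then
\[
y''+\Ric(\partial_r,\partial_r)\,y\ge0,\qquad 0<r<\inj(p).
\]
\end{lemma}

\begin{proof}
Substituting $S=r^{-1}I-P$ in \eqref{standard} gives
\begin{equation}\label{P}
P'+\frac2r\,P=P^2+R,\qquad \frac{y'}{y}=\frac1r-\tr P .
\end{equation}
The first equation says that $(r^2P)'=r^2(P^2+R)$, which is positive semidefinite. Since $r^2P\to0$ as $r\to0$, it follows that $P$ is positive semidefinite. (This is the usual Hessian comparison with Euclidean space.) By \eqref{P},
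\[
\frac{y''}{y}=\Bigl(\frac{y'}{y}\Bigr)'+\Bigl(\frac{y'}{y}\Bigr)^2
=(\tr P)^2-\tr\Bigl(P'+\frac2r\,P\Bigr)
=(\tr P)^2-\tr(P^2)-\tr R .
\]
As $\tr R=\Ric(\partial_r,\partial_r)$, this is \eqref{identity}. The eigenvalues of $P$ are nonnegative, so $(\tr P)^2\ge\tr(P^2)$.
\end{proof}

\section{Volume comparison}\label{sec:volume}

We now integrate the inequality of Lemma~\ref{lem:linear}. For Einstein metrics the resulting bound is Cheng's \cite[Proposition~3.1]{Cheng}.

\begin{theorem}\label{thm:volume}
A closed oriented Riemannian four-manifold with positive sectional curvature and $\Ric\le g$ satisfies
\[
\Vol(M,g)\ge2\pi^2(\pi^2-4).
\]
\end{theorem}

\begin{remark}
Bishop's upper bound for $J$ comes from the inequality $(\tr P)^2\le3\tr(P^2)$, an equality when all directions are curved alike. The lower bound below comes from the opposite extreme $(\tr P)^2\ge\tr(P^2)$, an equality when only one direction is curved.
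\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Each sectional curvature $K$ is one of three positive terms whose sum is a Ricci curvature, so $0<K\le1$. Klingenberg's theorem (\cite{Kl}; see \cite[Chapter~13, Proposition~3.4]{dC}) states that a closed, orientable, even-dimensional manifold with $0<K\le1$ has injectivity radius at least $\pi$. Lemma~\ref{lem:linear} and $\Ric\le g$ therefore give $y''+y\ge0$ on $(0,\pi)$, along every geodesic from $p$. Since $y(0)=0$ and $y'(0)=1$, variation of constants yields
\[
y(r)=\sin r+\int_0^r\sin(r-t)\,\bigl(y''(t)+y(t)\bigr)\,dt\ \ge\ \sin r,\qquad 0<r<\pi .
\]
Thus $J\ge r^2\sin r$. The unit three-sphere has volume $2\pi^2$, so
\[
\Vol(M,g)\ge\Vol B_\pi(p)\ge2\pi^2\int_0^\pi r^2\sin r\,dr=2\pi^2(\pi^2-4).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $s$ be the scalar curvature and $W^-$ the anti-self-dual Weyl curvature, normed as an endomorphism of $\Lambda^-$. For a closed oriented Einstein four-manifold, the Gauss--Bonnet and signature formulas give
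\begin{equation}\label{GB}
2\chi(M)-3\tau(M)=\frac1{4\pi^2}\int_M\Bigl(2|W^-|^2+\frac{s^2}{24}\Bigr)\,dv_g .
\end{equation}
When in addition $s>0$, the following two results hold.
\begin{itemize}
\item[(a)] \emph{Gap theorem} (\cite{Gu}; \cite[Theorem~1 and Corollary~1]{GL}). If $W^-\not\equiv0$, then $\int_M|W^-|^2\,dv_g\ge\int_M\frac{s^2}{24}\,dv_g$.
\item[(b)] \emph{Hitchin's classification} (\cite{Hitchin}, \cite{FK}; \cite[Theorem~13.30]{Besse}). If $W^-\equiv0$, then $(M,g)$ is homothetic to the round $S^4$ or to the Fubini--Study $\mathbb{CP}^2$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
Orient $M$ so that $\tau(M)\ge0$, and rescale so that \eqref{normal} holds; then $s=4$. If $W^-\not\equiv0$, then \eqref{GB}, (a) and Theorem~\ref{thm:volume} give
\[
2\chi(M)-3|\tau(M)|\ \ge\ \frac3{4\pi^2}\int_M\frac{s^2}{24}\,dv_g
\ =\ \frac{\Vol(M,g)}{2\pi^2}\ \ge\ \pi^2-4\ >\ 4,
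\]
contrary to \eqref{top}. Hence $W^-\equiv0$, and (b) applies.
\end{proof}

\begin{remark}
Once \eqref{normal} is imposed, strict positivity of the curvature is used only in Klingenberg's theorem. It cannot be weakened to nonnegativity: the quotient of $S^2\times S^2$ by the simultaneous antipodal map is an oriented Einstein manifold with $K\ge0$, $\chi=2$ and $\tau=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Berger} M. Berger, \emph{Sur quelques vari\'et\'es d'Einstein compactes}, Ann. Mat. Pura Appl. (4) \textbf{53} (1961), 89--95.

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{Cheng} L. Cheng, \emph{On positively curved Einstein four-manifolds with Euler characteristic at most three}, arXiv:2609.23337 (2026).

\bibitem{Costa} \'E. Costa, \emph{On Einstein four-manifolds}, J. Geom. Phys. \textbf{51} (2004), 244--255.

\bibitem{dC} M. P. do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, Boston, 1992.

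\bibitem{Esch} J.-H. Eschenburg, \emph{Comparison theorems and hypersurfaces}, Manuscripta Math. \textbf{59} (1987), 295--323.

\bibitem{FK} T. Friedrich and H. Kurke, \emph{Compact four-dimensional self-dual Einstein manifolds with positive scalar curvature}, Math. Nachr. \textbf{106} (1982), 271--299.

\bibitem{Gu} M. J. Gursky, \emph{Four-manifolds with $\delta W^+=0$ and Einstein constants of the sphere}, Math. Ann. \textbf{318} (2000), 417--431.

\bibitem{GL} M. J. Gursky and C. LeBrun, \emph{On Einstein manifolds of non-negative sectional curvature}, Ann. Global Anal. Geom. \textbf{17} (1999), 315--328; arXiv:math/9807055.

\bibitem{GM25} M. J. Gursky and A. Malchiodi, \emph{Mass and volume of four-dimensional Einstein metrics}, arXiv:2512.07257 (2025).

\bibitem{GM26} M. J. Gursky and A. Malchiodi, \emph{Einstein four-manifolds of positive sectional curvature and ADM mass}, arXiv:2609.30803 (2026).

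\bibitem{Hitchin} N. J. Hitchin, \emph{K\"ahlerian twistor spaces}, Proc. London Math. Soc. (3) \textbf{43} (1981), 133--150.

\bibitem{Kl} W. Klingenberg, \emph{Contributions to Riemannian geometry in the large}, Ann. of Math. (2) \textbf{69} (1959), 654--666.

\bibitem{OAI} OpenAI, \emph{Positively curved Einstein four-manifolds}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Yang} D. Yang, \emph{Rigidity of Einstein 4-manifolds with positive curvature}, Invent. Math. \textbf{142} (2000), 435--450.

\end{thebibliography}

\end{document}
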